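\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\im}{Im}
\newcommand{\pf}{\noindent\emph{Proof:}\ }
\newcommand{\epf}{\ $\Box$\medskip}
\newcounter{pac}[section]
\newcommand{\npa}{\medskip\stepcounter{pac}\noindent
  {\bf\arabic{section}.\arabic{pac}}\ \ }

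\begin{document}

\title{\bf On zeros of parabolic Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove a Lee--Yang theorem for the Whittaker functions of all flag
varieties. For every real spectral parameter, the parabolic Whittaker
function has no zeros over an explicit convex set of $B$-fields. This
set contains every $B$-field whose periods on torus-invariant curves
lie in $[-\pi,\pi]$. For class one Whittaker functions we find the
maximal zero-free tube in types $A$ and $B$, and its dominant part in
every type. In classical types we also prove a Lee--Yang theorem for
the compact period of the mirror. In particular, the quantum period of
every Grassmannian $\Gr_{m,N}$ has only real zeros.
\end{abstract}

\section*{Introduction}

Whittaker functions of a split real group solve the quantum
differential equations of the complete flag variety of the dual group
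\cite{GK}, \cite{Kim}. They can be written as integrals over totally
positive matrices \cite{Giv}, \cite{GKLO}, \cite{R2}, \cite{L},
\cite{Ch}. Gerasimov, Lebedev and Oblezin \cite{GLO} introduced
parabolic Whittaker functions to play the same role for partial flag
varieties. For $\Gr_{m,N}$, Oblezin \cite{O} found an integral formula
whose phase comes from the toric degeneration of \cite{BCFKvS}. For an
arbitrary flag variety the corresponding integral is taken over the
totally positive part of the Rietsch mirror \cite{R1}. Its expected
relation to quantum cohomology is now known, by the work of Marsh and
Rietsch \cite{MR}, Lam and Templier \cite{LT}, and Chow \cite{C1},
\cite{C2}: it is the solution selected by the Gamma class.

In the program of \cite{GLO} these functions are partition functions
of sigma models on a disk, and their argument is the complexified
K\"ahler class. Following Lee and Yang \cite{LY}, one asks where such
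a partition function can vanish, that is, how far its free energy
stays analytic. Total positivity gives no direct answer, because a
$B$-field makes the integrand oscillate. For $\mathbb P^1$ the answer
consists of two classical theorems. The Whittaker function is
$2K_\nu(2\sqrt q)$, and by Macdonald's theorem it has no zeros for
real $\nu$ and $|\arg q|\le\pi$ \cite[\S15.7]{Wa}. The quantum period
is $I_0(2\sqrt q)$, and by Lommel's theorem its zeros are real
\cite[\S15.25]{Wa}. We know of no earlier version of these theorems
for root systems of higher rank.

Theorem 1.1 extends Macdonald's theorem to all flag varieties of all
simple groups. It gives the inequality
$$
 |\Psi_\la(x+\imath y)|\,\ge\,\Psi_\la(x)\,>\,0
$$
for all real $x$ and $\la$, and all $y$ in a convex body that depends
only on the root system. Theorem 1.2 is a converse. For example, the
largest tube around the real locus on which no Whittaker function of
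$SL_N$ with real $\la$ vanishes is described by the following rule:
\emph{the averages of $y_1,\ldots,y_N$ over any two adjacent intervals
of indices differ by less than $\pi$.} Each of these inequalities is
forced by a line in a partial flag variety. Theorem 1.3 extends
Lommel's theorem to flag varieties of classical type. It implies that
the descendant Gromov--Witten invariants of a point in $\Gr_{m,N}$
form a P\'olya frequency sequence.

To prove Theorem 1.1 we write the Whittaker function as an integral
over paths, as in \cite{BO} and \cite{Ch}, and run the Langevin
dynamics of this integral. For each realization of the noise, the
dynamics turns out to be a holomorphic self-map of a tube. Complex
Langevin dynamics goes back to Parisi \cite{P}, and its confinement to
a strip was studied in \cite{AGS}. We need the dynamics to converge
only for real data, since Vitali's theorem then gives the
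continuation. The proof of Theorem 1.3 adapts standard tools of
Lee--Yang theory, namely Laguerre multipliers and a product formula;
see \cite{SF}, \cite{LS}, \cite{BB}. In both cases a scaling limit of
the mirror takes us from complete to partial flags.

Section 1 contains the definitions and statements, and Remark 1.1
lists the cases that we leave open. In Section 2 we construct the
scaling limit. Theorem 1.1 is proved in Section 3, and the other two
theorems in Section 4.

\section{The parabolic Whittaker functions}

Let $G$ be a simply connected simple group, split over $\IR$, with
opposite maximal unipotent subgroups $U,U_-$ and simple root subgroups
$e_{\pm i}(t)$, $i\in I$. Let $\fa$ be the real Cartan subalgebra. We
identify it with $\fa^*$ by a scalar product invariant under the Weyl
group $W$. The simple roots and coroots are $\al_i,\al_i^\vee$, the
fundamental weights and coweights are $\omega_i,\omega_i^\vee$, and
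$\rho^\vee=\sum\omega_i^\vee$. The elements
$\bar s_i=e_i(-1)e_{-i}(1)e_i(-1)$ define the standard lifts $\bar w$
of $w\in W$. Let $\chi_i$ be the additive character of $U$ with
$\chi_i(e_j(t))=\delta_{ij}t$.

For a reduced decomposition $w=s_{i_1}\cdots s_{i_\ell}$ put
$v(t)=e_{i_1}(t_1)\cdots e_{i_\ell}(t_\ell)$ and
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$. There is a Gauss
decomposition (see Lemma 2.1)
\begin{equation}\label{gauss}
 v(t)\,\overline{w^{-1}}\,\in\,U_-\,\gamma(t)\,\tau(t)^{-1},\qquad
 \gamma(t)=\prod_{j=1}^\ell\beta_j^\vee(t_j),\qquad \tau(t)\in U .
\end{equation}
We set $f_i(t)=\chi_i(\tau(t))$.

A subset $J\subsetneq I$ determines a flag variety $X_J$ of the
Langlands dual group, with $X_\emptyset$ the complete flag variety. One
has
$$
 H^2(X_J,\IR)=\fa_J=\{h\in\fa:\ \al_j(h)=0,\ j\in J\},
$$
and the classes of torus-invariant curves are restrictions of roots to
$\fa_J$. Write $q_i=e^{\al_i(h)}$. For $h=x+\imath y$ the imaginary
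part $y$ is the $B$-field. Let $w_J$ be the longest element of the
subgroup generated by $s_j$, $j\in J$. Take $w=w_Jw_0$ in
\eqref{gauss}, and put
$$
 \CF_J(t;h)\,=\,\sum_{j=1}^\ell t_j\,+\,\sum_{i\notin J}q_if_i(t).
$$

\begin{de}
The parabolic Whittaker function and the compact period of $X_J$ are
\begin{equation}\label{defPsi}
 \Psi^J_\la(h)=e^{-\la(h)}\int_{\IR_{>0}^\ell}
 \gamma(t)^\la\,e^{-\CF_J(t;h)}\,\frac{dt}{t},\qquad
 \Phi^J(h)=\frac1{(2\pi\imath)^\ell}\oint_{|t_j|=1}
 e^{\CF_J(t;h)}\,\frac{dt}{t},
\end{equation}
where $dt/t=\prod dt_j/t_j$. We omit the index $J$ when it is empty.
\end{de}

These formulas make sense for all $h\in\fa$. For $h\in\fa_J$ the
function $\CF_J$ is the Rietsch superpotential, or equivalently the
decoration of a geometric crystal \cite{BK}, evaluated at
$v\,\overline{w^{-1}}\,\tau\,e^{-h}$. For $\Gr_{m,N}$, a monomial
change of variables turns $\Psi^J_\la$ into the integral of \cite{O},
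up to an exponential factor. Our $\la$ corresponds to $\imath\la$
there. We use the following published results.

\medskip\noindent{\bf(A)} The $f_i$ are Laurent polynomials with
non-negative coefficients \cite{BZ}, \cite{C2}. The set
$v(\IR^\ell_{>0})$ and the measure $dt/t$ on it do not depend on the
reduced decomposition \cite{R1}, \cite{L}.

\medskip\noindent{\bf(B)} For real $h$, the function $\CF_J$ has a
critical point in $\IR_{>0}^\ell$ \cite{R2}, \cite{C2}. Hence the
origin is interior to its Newton polytope. So $\CF_J$ is strictly
convex and grows exponentially in the coordinates $\log t$, its
minimum is non-degenerate, and \eqref{defPsi} converges for all $\la$.
On $\fa_J$ the function $\Psi_\la^J$ is a component of a flat section
of the equivariant quantum connection \cite{C1}, \cite{C2}. Therefore
it extends to an entire function on $\fa_J\otimes\IC$.

\medskip\noindent{\bf(C)} The class one Whittaker function $\Psi_\la$
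is $W$-invariant in $\la$ \cite{Ch}. For every homogeneous
$p\in S(\fa)^W$ it satisfies $H_p\Psi_\la=p(-\la)\Psi_\la$, where $H_p$
is the Toda Hamiltonian \cite{R2}, \cite{L}. Here $H_p-p(\partial)$ is
a sum of monomials in the $q_i$ and the derivatives. Each of them
contains some $q_i$ and has degree at most $\deg p$, where
$\deg q_i=2$ and $\deg\partial=1$. The quadratic equation is
\begin{equation}\label{toda}
 \Delta\Psi_\la-2V\Psi_\la=|\la|^2\Psi_\la,\qquad
 V(h)=\tfrac12\sum_{i\in I}|\al_i|^2q_i .
\end{equation}
The period $\Phi$ satisfies \eqref{toda} with $\la=0$ \cite{R2}.

\subsection{The zero-free tube}

Let $p_J$ be the orthogonal projection of $\fa$ onto $\fa_J$, and let
$p_i(y)=y-\frac12\al_i(y)\al_i^\vee$. Denote by $K(y)$ the smallest
closed convex set that contains $y$ and is stable under all $p_i$. It
is the closed convex hull of the points $p_{i_1}\cdots p_{i_n}y$,
$n\ge0$. Define two centrally symmetric convex bodies:
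\begin{align*}
 \CD&=\{y:\ |\al_i(y')|\le\pi\ \text{ for all }i\in I,\ y'\in K(y)\},\\
 \CP&=\{y:\ |\al_k(p_Jy)|\le\pi\ \text{ for all }J\subsetneq I,\ k\notin J\}.
\end{align*}

\begin{te}
Let $J\subsetneq I$, $x\in\fa_J$ and $y\in\fa_J\cap\CD$.

(i) For every real $\la$ the function
$r\mapsto|\Psi^J_\la(x+\imath ry)|$ is non-decreasing on $[0,1]$. In
particular,
\begin{equation}\label{main}
 |\Psi^J_\la(x+\imath y)|\,\ge\,\Psi_\la^J(x)\,>\,0 .
\end{equation}

(ii) Let $\la,\mu$ be real and dominant. With the arguments continued
from $y=0$,
$$
 \arg\Psi_\la^J(x+\imath y)-\arg\Psi_\mu^J(x+\imath y)\,\in\,
 \{(\mu-\la)(y'):\ y'\in K(y)\}.
$$
\end{te}
\pf See Section 3.\epf

\begin{te}
Let $\Omega\subset\fa$ be a connected open set containing $0$. Suppose
that for every real $\la$ the function $\Psi_\la$ has no zeros in
$\fa+\imath\Omega$. Then $\Omega\subset\CP$.
\end{te}
\pf See Section 4.\epf

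Thus the largest such $\Omega$ lies between the interiors $\CD^\circ$
and $\CP^\circ$. The next statement compares the two bounds.

\begin{prop}
(i) One has $\{y:|\al(y)|\le\pi\text{ for all roots }\al\}
\subset\CD\subset\CP$.

(ii) For dominant $y$, each of the conditions $y\in\CD$ and $y\in\CP$
is equivalent to
$$
 (y,\omega_k^\vee)\le\pi\,|\omega_k^\vee|^2\qquad\text{for all }k\in I.
$$

(iii) If $G$ is of type $A$ or $B$, then $\CD=\CP$.
\end{prop}
\pf (i) Since $p_i=(1+s_i)/2$, the set $K(y)$ lies in the convex hull
of $Wy$. This gives the first inclusion. The set
$K(y)\cap(y+\fa_J^\perp)$ is stable under $p_j$, $j\in J$. Its point of
least norm is therefore fixed by these projections, and equals $p_Jy$.
So $p_Jy\in K(y)$, which gives the second inclusion. The same argument
with $J=I$ shows that $0\in K(y)$.

(ii) The displayed inequality reads
$\al_k(p_{I\setminus\{k\}}y)\le\pi$, so it holds on $\CP$. Each $p_i$
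preserves the dominant cone and does not increase
$(\,\cdot\,,\omega_k^\vee)$ there. Hence for $y'\in K(y)$
$$
 0\le\al_k(y')\,|\omega_k^\vee|^2\le(y',\omega_k^\vee)
 \le(y,\omega_k^\vee),
$$
and the inequalities imply $y\in\CD$.

(iii) It is enough to show that each $p_j$ preserves $\CP$. In type $A$
the projection $p_J$ averages the coordinates over consecutive blocks.
So $y\in\CP$ if and only if the averages of $y$ over any two adjacent
intervals $A,B$ differ by at most $\pi$. Let $a,b$ be their lengths.
The map $p_j$ changes these averages only if the pair $\{j,j+1\}$
straddles an end of $A$ or $B$.

Suppose that it straddles the outer end of $A$. The new average over
$A$ is then a convex combination, with weights $(a\pm1)/2a$, of the old
averages over $A$ lengthened and shortened at that end. So the
condition is preserved, and the outer end of $B$ is similar. Suppose
next that the pair straddles the common end. Put $n=a+b$. Let $\Sigma_c$
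be the sum of the first $c$ entries in $A\cup B$, minus $c$ times the
average over $A\cup B$. The condition for the cut at $c$ is
$|\Sigma_c|\le\pi c(n-c)/n$. The map $p_j$ replaces $\Sigma_a$ by
$(\Sigma_{a-1}+\Sigma_{a+1})/2$, and $c(n-c)$ is concave in $c$.

In type $B_n$ one has $\al_n(y)=y_n$, and $\CP$ is defined by the same
conditions together with the bound $\pi$ on the absolute value of the
average over each interval. For $j<n$ the above arguments apply. The
map $p_n$ replaces $y_n$ by $0$. It turns the average over an interval
ending at $n$ into a convex combination of $0$ and the average over the
shortened interval, so it preserves all the conditions.\epf

Up to scale, the first set in (i) is the polytope that defines the
complex crown of Akhiezer and Gindikin \cite{AG}. It can be smaller
than $\CD$: for $SL_3$ the point with $\al_1(y)=\al_2(y)=2\pi/3$ lies in
$\CD$. Theorem 1.1(ii) is a Whittaker analogue of the complex
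convexity theorem of Gindikin and Kr\"otz \cite{GiK}.

\begin{cor}
For real $\la$, the function $\Psi_\la^J$ does not vanish when the
periods of the $B$-field on all torus-invariant curves of $X_J$ lie in
$[-\pi,\pi]$. In particular, the $\Gr_{m,N}$-Whittaker function has no
zeros for $|\arg q|\le\pi$.
\end{cor}
\pf Combine Theorem 1.1 with Proposition 1.1(i). In $\Gr_{m,N}$ all
invariant curves are lines.\epf

\subsection{Zeros of quantum periods}

Let $G$ be of classical type. Use coordinates $h_1,\ldots,h_n$ with
$\al_i=h_i-h_{i+1}$ for $i<n$. In types $B_n,C_n,D_n$ the last simple
root is $h_n$, $2h_n$, $h_{n-1}+h_n$ respectively. Define the open set
$\CZ\subset\fa$ by the following inequalities, for all $i,j$:
$$
 A_{n-1}:\ |y_i-y_j|<\pi;\qquad
 B_n:\ |y_i-y_j|<\pi,\ |y_i|<\pi;\qquad
 C_n,\,D_n:\ |y_i|<\tfrac\pi2 .
$$

\begin{te}
Let $G$ be of classical type and $J\subsetneq I$. Then
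$\Phi^J(x+\imath y)\ne0$ for all $x\in\fa_J$ and $y\in\fa_J\cap\CZ$.
\end{te}
\pf See Section 4.\epf

For $\Gr_{m,N}$ the function $\Phi^J$ is the quantum period
$\sum_d a_dq^d$. Here $a_0=1$, and
$a_d=\langle\psi^{Nd-2}[\mathrm{pt}]\rangle_{0,1,d}$ is a genus zero
descendant invariant. This was conjectured in \cite{BCFKvS} and proved
in \cite{MR}; see also \cite{LT}.

\begin{cor}
Let $X_J$ be an ordinary Grassmannian, a symplectic Grassmannian or a
spinor variety. Then $\Phi^J=\prod_{j}(1+q/r_j)$ with all $r_j>0$. In
particular, for $\Gr_{m,N}$ all minors of the matrix
$(a_{j-i})_{i,j\ge0}$ are non-negative, where $a_d=0$ for $d<0$, and
$$
 d\,a_d^2\,\ge\,(d+1)\,a_{d-1}a_{d+1},\qquad d\ge1 .
$$
\end{cor}
\pf Here $I\setminus J=\{k\}$, and $\theta\omega_k^\vee\in\CZ$ for
$|\theta|<\pi$. So the entire function $\Phi^J$ of $q=q_k$ has only
negative zeros. By Lemma 2.1 below, $f_k$ is homogeneous of degree
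$1-D$ with $D\ge2$. Integration over $|t_j|=|q|^{1/D}$ shows that
$\Phi^J$ has order at most $1/2$, and Hadamard's theorem gives the
product. The minors are skew Schur functions of the numbers $1/r_j$.
The last inequality is Newton's.\epf

\begin{rem}
Outside types $A$ and $B$, we do not determine the maximal tube beyond
the dominant and antidominant chambers. We do not prove Theorem 1.3 for
exceptional groups. The assumption that $\la$ is real cannot be dropped
from Theorem 1.1, since $K_{\imath\nu}$ has positive zeros for real
$\nu\ne0$.
\end{rem}

\section{Total positivity and the parabolic limit}

In this section we obtain $\Psi_\la^J$ and $\Phi^J$ from $\Psi_\la$ and
$\Phi$ by moving $h$ to infinity in a real direction. We start with a
standard computation; compare \cite{BK}, \cite{L}.

\begin{lem}
For every $w\in W$ the decomposition \eqref{gauss} holds, with
$\tau\in U\cap wU_-w^{-1}$. The function $f_i$ is homogeneous of degree
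$\al_i(w\rho^\vee)$. Let $k=i_1$ and $t'=(t_2,\ldots,t_\ell)$. Then
$f_i$ does not depend on $t_1$ for $i\ne k$, and
\begin{equation}\label{first}
 f_k=\frac{A(t')}{t_1}+B(t'),\qquad
 \gamma(t)^{\al_k}=\frac{t_1^2}{A(t')},
\end{equation}
where $A$ is a monomial.
\end{lem}
\pf We use induction on $\ell$ and mark the data for $s_kw$ by primes.
Write the $U_-$-factor for $s_kw$ as $n\,e_{-k}(c)$, where $n$ lies in
the subgroup generated by the negative roots other than $-\al_k$. This
subgroup is normalized by $e_k(t_1)$. Hence
$$
 v\,\overline{w^{-1}}\,\in\,U_-\,e_k(t_1)\,e_{-k}(c)\,\bar s_k\cdot
 s_k(\gamma')\cdot\bar s_k^{-1}\tau'^{-1}\bar s_k .
$$
In $SL_2$ one checks that
$e_k(t_1)e_{-k}(c)\bar s_k=e_{-k}(1/t_1)\,\al_k^\vee(t_1)\,e_k(-c-1/t_1)$.
Therefore
$$
 \gamma=\al_k^\vee(t_1)\,s_k(\gamma'),\qquad
 \tau=\bar s_k^{-1}\tau'\bar s_k\cdot e_k\bigl(A(c+1/t_1)\bigr),
 \qquad A=(\gamma')^{\al_k}.
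$$
This gives everything except homogeneity. Multiplying all $t_j$ by $s$
conjugates $v$ by $s^{\rho^\vee}$, and so conjugates $\tau$ by
$s^{w\rho^\vee}$.\epf

Fix $J$ and $w=w_Jw_0$. Then $\tau(t)$ lies in the unipotent radical
$N_J=U\cap wU_-w^{-1}$ of the parabolic subgroup with Levi factor $L$
of type $J$. Also $\deg f_i\le-1$ for $i\notin J$. Apply \eqref{gauss}
to $w_J$ as well. Denote the resulting coordinates by $\sigma$ and the
resulting data by $v_L,\gamma_L,\tau_L$. Put
$$
 \CF_L(\sigma;h)=\sum_a\sigma_a+\sum_{j\in J}q_j\,\chi_j(\tau_L(\sigma)).
$$
This is the superpotential for complete flags of $L$. By (B), for real
$h$ it has a unique non-degenerate minimum $\sigma_h$ on the positive
orthant. Given $j\in J$, choose a reduced decomposition of $w_J$ that
starts with $j$. By \eqref{first}, the critical point equation in the
first coordinate reads $\gamma_L^{\al_j}=q_j$. Since
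$\log\gamma_L\in\fa_J^\perp$, we get
\begin{equation}\label{weight}
 h-\log\gamma_L(\sigma_h)=p_Jh .
\end{equation}

The element $w^{-1}$ maps the roots $\al_j$, $j\in J$, to simple roots.
Conjugation by $\overline{w^{-1}}$ therefore maps each $e_j(a)$,
$j\in J$, to an element $e_{j'}(a)$. Consequently
$u=v(t)\cdot\overline{w^{-1}}\,v_L(\sigma)\,(\overline{w^{-1}})^{-1}$
is the parametrization attached to a reduced decomposition of $w_0$,
with coordinates $(t,\sigma)$. We compute $\CF=\CF_\emptyset$ and
$\gamma_\emptyset$ in these coordinates. Let $\rho_J^\vee$ be the
half-sum of the positive coroots of $L$, and put
$h_s=h+2\rho_J^\vee\log s$ for $s>0$.

\begin{lem}
One has
$e^{-h_s}\gamma_\emptyset(t,s\sigma)=e^{-h}\gamma(t)\gamma_L(\sigma)$ and
\begin{equation}\label{split}
 \CF(t,s\sigma;h_s)=s\,\CF_L(\sigma;h)
 +\CF_J\bigl(t;h-\log\gamma_L(\sigma)\bigr)+\sum_{i\notin J}q_iR_i .
\end{equation}
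Here $R_i$ is a polynomial in $1/s$ without constant term. Its
coefficients are Laurent polynomials in $t,\sigma$ with non-negative
coefficients.
\end{lem}
\pf Write $v_L\bar w_J=b\,\tau_L^{-1}$, where $b=n\gamma_L$ and
$n\in U_-\cap L$. Since $\bar w_0=\overline{w^{-1}}\,\bar w_J$, we have
$u\bar w_0\in U_-\gamma\,\tau^{-1}b\,\tau_L^{-1}$. As $L$ normalizes
$N_J$, this gives
$$
 \gamma_\emptyset=\gamma\gamma_L,\qquad
 \tau_\emptyset=\tau_L\cdot b^{-1}\tau b .
$$
Put $d=s^{\rho_J^\vee}$. Replacing $\sigma$ by $s\sigma$ replaces
$n,\gamma_L,\tau_L$ by $n_s=dnd^{-1}$, $d^2\gamma_L$ and
$d^{-1}\tau_Ld$. This proves the first assertion and produces the term
$s\CF_L$. The contribution of $i\notin J$ is
$q_i\gamma_L^{-\al_i}\chi_i(n_s^{-1}\tau n_s)$. It is a polynomial in
$1/s$ with constant term $q_i\gamma_L^{-\al_i}f_i(t)$, because
$n_s\to1$. Its coefficients are non-negative by (A).\epf

\begin{prop}
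There are positive constants $c_s,c'_s$ such that, as $s\to\infty$,

(i) $c_s\Psi_\la(h_s)\to\Psi_\la^J(h)$ for all real $\la$ and
$h\in\fa_J$;

(ii) $c'_s\Phi(h_s)\to\Phi^J(h)$ locally uniformly on
$\fa_J\otimes\IC$.
\end{prop}
\pf For these $h$ we have $\CF_L(\sigma;h)=\CF_L(\sigma;0)$, and
$\gamma_L(\sigma_0)=1$ by \eqref{weight}.

(i) Choose $c_s$ so that $\nu_s=c_se^{-s\CF_L}d\sigma/\sigma$ is a
probability measure. By Laplace's method and (B),
$\int Q\,d\nu_s\to Q(\sigma_0)$ for every continuous $Q$ that grows at
most exponentially in $\log\sigma$. Lemma 2.2 gives
$c_s\Psi_\la(h_s)=\int Q_s\,d\nu_s$, where the positive continuous
functions $Q_s(\sigma)$ increase with $s$ to
$Q_\infty(\sigma)=\Psi^J_\la(h-\log\gamma_L(\sigma))$. By (A) and
Pr\'ekopa's theorem, $\Psi_\la^J$ is log-concave on $\fa$. So
$Q_\infty$ has the required growth. Now use
$Q_{s'}\le Q_s\le Q_\infty$ for $s\ge s'$, and let first $s$ and then
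$s'$ tend to infinity.

(ii) Move the $\sigma$-contour to the torus
$\sigma=\sigma_0e^{\imath\theta}$, and let $1/c_s'$ be the constant term
of $e^{s\CF_L}$. The polynomial $\CF_L$ has positive coefficients and
contains all the coordinates. So its real part on this torus is maximal
only at $\theta=0$. This is a critical point with real negative
definite Hessian. Hence the normalized complex measures proportional to
$e^{s\CF_L}d\theta$ have bounded total variation and concentrate at
$\theta=0$. The other terms in \eqref{split} converge uniformly on the
compact contour.\epf

\section{Proof of Theorem 1.1}

Let $\CT=\fa+\imath\CD^\circ$. Since $K(ry)=rK(y)$, we have
$|\al_i|<\pi$ on $K(y)$ whenever $y\in\CD^\circ$. Call a map
$g:\fa\to\fa$ \emph{admissible} if it extends to a holomorphic map
$\CT\to\fa\otimes\IC$ such that
$$
 \im g(x+\imath y)\in K(y)\qquad\text{for all }x+\imath y\in\CT .
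$$
For $i\in I$ and $c\ge0$ put
$$
 E_{i,c}(z)=z-\tfrac12\log\bigl(1+c\,e^{\al_i(z)}\bigr)\,\al_i^\vee .
$$

\begin{lem}
The identity and the constant maps are admissible. Admissibility is
preserved by adding a real constant, by convex combinations, by
$g\mapsto E_{i,c}\circ g$, and by pointwise limits on $\fa$. It is also
preserved by taking the expectation of a random map $g$ with
$\mathbb E|g(0)|<\infty$.
\end{lem}
\pf The set $K(y)$ is convex and contains $0$ and $y$, which gives the
first claims. Let $y'=\im z\in K(y)$. Since $|\al_i(y')|<\pi$, the
number $1+ce^{\al_i(z)}$ is non-zero and its argument lies between $0$
and $\al_i(y')$. Thus $\im E_{i,c}(z)$ lies on the segment from $y'$ to
$p_iy'$, which is contained in $K(y)$.

Admissible maps have uniformly bounded imaginary parts. By the
Borel--Carath\'eodory inequality, $|g(z)-g(0)|$ is bounded on compact
subsets of $\CT$ independently of $g$. The claim on limits follows from
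Vitali's theorem, and the claim on expectations from dominated
convergence, because $K(y)$ is closed and convex.\epf

\npa We first treat a finite chain. For $\ep>0$, $n\ge1$ and
$\phi=(\phi_1,\ldots,\phi_n)\in\fa^n$, put $\phi_0=h$ and
$$
 \mathcal A(\phi;h)=\sum_{a=1}^n\Big(\frac{|\phi_a-\phi_{a-1}|^2}{2\ep}
 +\ep V(\phi_a)\Big)+\la(\phi_n),\qquad
 Z_\la(h)=\int_{\fa^n}e^{-\mathcal A(\phi;h)}\,d\phi .
$$
For real $h$, let $\langle\phi_a\rangle_{\la,h}$ be the mean of $\phi_a$
under the probability measure $Z_\la(h)^{-1}e^{-\mathcal A}d\phi$.

\begin{lem}
For real $\la$ the maps $h\mapsto\langle\phi_a\rangle_{\la,h}$ are
admissible.
\end{lem}
\pf Let $b(r)$ be a standard Brownian motion in $\fa^n$. For real $h$
consider the Langevin equation
\begin{equation}\label{langevin}
 d\phi=-\nabla\mathcal A(\phi;h)\,dr+\sqrt2\,db,\qquad\phi(0)=0 .
\end{equation}
For a fixed continuous path $b$, the difference $\psi=\phi-\sqrt2\,b$
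solves the ordinary differential equation
$\psi'=-\nabla\mathcal A(\psi+\sqrt2\,b)$. Convexity of $\mathcal A$ gives
$(\psi,\psi')\le-(\psi,\nabla\mathcal A(\sqrt2\,b))$, so the solution
exists for all $r\ge0$ and all $h$. The Hessian of $\mathcal A$ is
bounded below by a positive constant. Hence two solutions with the same
noise approach each other exponentially fast. The measure
$Z_\la^{-1}e^{-\mathcal A}d\phi$ is stationary, and comparison with a
stationary solution gives
$$
 \mathbb E|\phi_a(r)|<\infty,\qquad
 \lim_{r\to\infty}\mathbb E\,\phi_a(r)=\langle\phi_a\rangle_{\la,h}.
$$
By Lemma 3.1 it remains to show that $h\mapsto\phi_a(r)$ is admissible
for fixed $b$ and $r$.

Divide $[0,r]$ into steps of length $\delta\le\ep/2$. At each step apply
the following three operations.
\begin{enumerate}
\item Replace all $\phi_a$ by
$\phi_a+\frac\delta\ep(\phi_{a-1}-2\phi_a+\phi_{a+1})$, where $\phi_0=h$
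and $\phi_{n+1}=\phi_n$.
\item Apply to each $\phi_a$ the maps $E_{i,c_i}$, $i\in I$, in a fixed
order, where $c_i=\delta\ep|\al_i|^4/2$.
\item Add the increment of $\sqrt2\,b$, and subtract $\delta\la$ from
$\phi_n$.
\end{enumerate}
The first operation is a convex combination. So by Lemma 3.1 every
component of every iterate is an admissible function of $h$. Since
$\nabla V=\frac14\sum|\al_i|^4q_i\al_i^\vee$, one step has the form
$$
 \phi\ \longmapsto\ \phi-\delta\,\nabla\mathcal A(\phi;h)+O(\delta^2)
 +\text{increment of }\sqrt2\,b,
$$
uniformly for real $\phi$ in bounded sets. Up to $O(\delta^2)$ this is
the Euler scheme for $\psi$. The right side of the equation for $\psi$
is continuous in $r$ and locally Lipschitz in $\psi$, so the scheme
converges for each real $h$ as $\delta\to0$. The limit is admissible by
Lemma 3.1.\epf

On $\fa$ we have
$\nabla\log Z_\la(h)=(\langle\phi_1\rangle_{\la,h}-h)/\ep$. By Lemma 3.2,
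$\log Z_\la$ extends holomorphically to the convex domain $\CT$.
Moreover, for $0\le r\le1$,
$$
 \frac{d}{dr}\log|Z_\la(x+\imath ry)|
 =-\bigl(y,\im\nabla\log Z_\la(x+\imath ry)\bigr)
 =\frac1\ep\,(y,\,ry-y')
$$
with some $y'\in K(ry)$. Projections do not increase the norm, so
$|y'|\le r|y|$ and the derivative is non-negative. Next, on $\fa$,
$$
 \log Z_\la(h)-\log Z_\mu(h)=(\mu-\la)
 \Big(\int_0^1\langle\phi_n\rangle_{r\la+(1-r)\mu,\,h}\,dr\Big),
$$
and the integral is an admissible map. Thus the functions $Z_\la$
satisfy both assertions of Theorem 1.1 on $\CT$.

\npa These two properties survive real translations of $h$ and
multiplication by positive constants, which may depend on $\la$. They
also survive limits, in the following sense. Let $F_m$ be holomorphic on
$\CT$, positive and log-concave on $\fa$, and suppose that
$|F_m(x+\imath y)|\ge F_m(x)$. Assume that $F_m$ converges pointwise on
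$\fa$ to a positive function $F$. By concavity of $\log F_m$, the
convergence on $\fa$ is locally uniform. So the functions $1/F_m$ are
locally bounded on $\CT$. By the theorems of Vitali and Hurwitz, they
converge locally uniformly to a holomorphic function without zeros.
Hence $\log F_m$ converges locally uniformly on $\CT$ to an extension of
$\log F$. The same argument works on $\CT\cap(\fa_J\otimes\IC)$. The
functions $Z_\la$ and $\Psi_\la$ are log-concave on $\fa$ by Pr\'ekopa's
theorem.

\npa Let $\la$ be strictly dominant. By \eqref{defPsi}, the function
$e^{\la(h)}\Psi_\la(h)$ is bounded on $\fa$ by
$C(\la)=\prod_{\beta>0}\Gamma(\la(\beta^\vee))$, and it tends to $C(\la)$
as all $q_i\to0$. Let $Y_r$ be a Brownian motion in $\fa$ with drift
$-\la$, started at $h$. By \eqref{toda} and It\^o's formula,
$$
 e^{\la(Y_r)}\,\Psi_\la(Y_r)\,\exp\Big(-\int_0^rV(Y_{r'})\,dr'\Big)
$$
is a bounded martingale. Almost surely, every $\al_i(Y_r)$ tends to
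$-\infty$ linearly. This gives the formula of \cite{BO}, \cite{Ch}:
$$
 \Psi_\la(h)=C(\la)\,e^{-\la(h)}\,
 \mathbb E\exp\Big(-\int_0^\infty V(Y_r)\,dr\Big).
$$
Take $\ep=1/m$ and $n=m^2$. The sums $\ep\sum_{a=1}^nV(Y_{a\ep})$
converge almost surely to the integral as $m\to\infty$. Writing out the
Gaussian density of $(Y_{a\ep})$, we see that
$$
 e^{-\la(h)}\,\mathbb E\exp\Big(-\ep\sum_{a=1}^nV(Y_{a\ep})\Big)
$$
equals $Z_\la(h)$ times a positive factor independent of $h$. By bounded
convergence, $\Psi_\la$ is a pointwise limit of positive multiples of
functions $Z_\la$.

By 3.2, the theorem holds on $\CT$ for $J=\emptyset$ and strictly
dominant parameters. A further limit gives all dominant parameters, and
$W$-invariance gives (i) for all real $\la$. Proposition 2.1(i) and 3.2
then give the theorem for every $J$. Finally, $\Psi_\la^J$ is entire, so
both assertions extend from $\CD^\circ$ to $\CD$ by continuity.\epf

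\section{Proof of Theorems 1.2 and 1.3}

\npa Let $\Omega$ be as in Theorem 1.2. The function $\Psi_\la$ is real
on $\fa$, so it has no zeros over $-\Omega$ either. Bochner's tube
theorem, applied to $1/\Psi_\la$, allows us to assume that $\Omega$ is
convex and symmetric. Fix $y\in\Omega$, $J\subsetneq I$ and $k\notin J$,
and put $\kappa=\al_k(p_Jy)$. We must show that $|\kappa|\le\pi$.

We first pass to the classical limit. For real $\la,h$ and
$0<\hbar\le1$, homogeneity gives
$$
 \psi_\hbar(h):=\Psi_{\la/\hbar}(h-2\rho^\vee\log\hbar)
 =\int\exp\Big(-\frac{\CF(t;h)+\la(h-\log\gamma_\emptyset(t))}\hbar\Big)
 \frac{dt}t .
$$
Let $S_\la(h)$ be the minimum of the numerator over $t$. Then
$-\hbar\log\psi_\hbar\to S_\la$ on $\fa$ as $\hbar\to0$.

Let $u_1=1,u_2,\ldots,u_{|W|}$ be a homogeneous basis of $S(\fa)$ over
$S(\fa)^W$. By (C) and induction on the order of derivatives, the vector
$\vec\psi=(u_a(\hbar\partial)\psi_\hbar)_a$ satisfies equations
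\begin{equation}\label{system}
 \hbar\,\partial_\xi\vec\psi=M_\xi(q,\la,\hbar)\,\vec\psi,\qquad\xi\in\fa,
\end{equation}
whose matrices are polynomial in $q,\la,\hbar$. The integral shows that
$|\vec\psi(0)|\le e^{C/\hbar}$. By Gronwall's inequality, a bound of the
same form holds on every compact subset of $\fa\otimes\IC$.

By hypothesis, $-\hbar\log\psi_\hbar$ is holomorphic on
$\fa+\imath\Omega$. Its real part is locally bounded below, and it
converges on $\fa$. So it converges locally uniformly to a holomorphic
extension of $S_\la$. Divide \eqref{system} by $\psi_\hbar$ and let
$\hbar\to0$. We find that $-\partial_\xi S_\la$ is an eigenvalue of
$M_\xi(q,\la,0)$. Put
$$
 g_\la=\partial_{\omega_k^\vee}S_\la-\la(\omega_k^\vee).
$$
This function is holomorphic on $\fa+\imath\Omega$. It satisfies a monic
equation of degree $|W|$, whose coefficients are polynomials in $q$ of
degree bounded independently of $\la$. For real $h$ it is the value of
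the term $q_kf_k$ of $\CF$ at the minimum point.

\npa Next we degenerate $g_\la$ to the corresponding function for
$\mathbb P^1$. Let $g_\la^J(h)$ be the value of the term $q_kf_k$ of
$\CF_J$ at the minimum point of $\CF_J(t;h)-\la(\log\gamma(t))$. We claim
that
\begin{equation}\label{lim1}
 \lim_{s\to\infty}g_\la(h_s)=g^J_\la(p_Jh),\qquad h\in\fa .
\end{equation}
Write the critical point equations by means of Lemma 2.2, and divide
the equations for $\sigma$ by $s$. The resulting system is smooth in
$1/s$. At $1/s=0$ it has the solution $\sigma=\sigma_h$, with $t$ the
minimum point that defines $g^J_\la(p_Jh)$; here we use \eqref{weight}.
The Jacobian there is block triangular and invertible. The implicit
function theorem gives a nearby solution for large $s$, and by convexity
this solution is the minimum point. This proves \eqref{lim1}.

Since $w^{-1}\al_k<0$ for $w=w_Jw_0$, we may choose $i_1=k$. For large
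$\Lambda$ take $\la=\omega_k+\Lambda\sum_{i\ne k}\omega_i$. Then
$\la(\beta_1^\vee)=1$, and
$\la(\beta_j^\vee)=m_j\Lambda+\omega_k(\beta_j^\vee)$ with $m_j>0$ for
$j\ge2$. Put $m=(m_2,\ldots,m_\ell)$. With $A$ as in \eqref{first},
define $x_\Lambda\in\fa_J$ by
$$
 e^{\al_k(x_\Lambda)}=1/A(\Lambda m),\qquad
 e^{\al_i(x_\Lambda)}=\Lambda^{-\deg f_i}\quad(i\notin J,\ i\ne k).
$$
Let $h=x_\Lambda+\zeta p_Jy$ with real $\zeta$, and set $t_j=\Lambda r_j$
for $j\ge2$. By Lemma 2.1 the function to be minimized is, up to an
additive constant,
$$
 \Lambda\sum_{j\ge2}(r_j-m_j\log r_j)+t_1-\log t_1
 +\frac{e^{\kappa\zeta}A(r)}{t_1A(m)}+\ldots
$$
The omitted terms do not depend on $t_1$ and are smooth in
$(r,1/\Lambda)$. One of them is $q_kB$, which is $O(1/\Lambda)$ by
homogeneity. The implicit function theorem applies as before. At the
minimum point, $r$ tends to $m$, and $t_1$ tends to the positive root of
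$t_1-1=e^{\kappa\zeta}/t_1$. Hence $g_\la^J(h)$ tends to a function
$g(\zeta)$ with
\begin{equation}\label{root}
 \bigl(2g(\zeta)+1\bigr)^2=1+4e^{\kappa\zeta}.
\end{equation}

\npa By a diagonal argument, there are real $x_n,\la_n$ such that
$g_n(\zeta)=g_{\la_n}(x_n+\zeta y)$ tends to $g(\zeta)$ for all rational
$\zeta$. By 4.1 each $g_n$ is holomorphic in the strip
$\Pi=\{|\im\zeta|<1\}$. It satisfies an equation
$P_n(\zeta,g_n(\zeta))=0$, where $P_n$ is a non-zero polynomial of degree
$|W|$ in the second variable. The coefficients of $P_n$ lie in a fixed
finite-dimensional space of exponential sums in $\zeta$. After rescaling
and passing to a subsequence, we may assume that $P_n\to P\ne0$.

Choose $c\notin\IR$ with $P(\,\cdot\,,c)\not\equiv0$, and let $N$ be the
discrete set of zeros of this function. On each compact subset of
$\Pi\setminus N$, the functions $|g_n-c|$ are bounded away from zero for
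large $n$. By Vitali's theorem, $1/(g_n-c)$ converges on
$\Pi\setminus N$. Thus $g$ has a single-valued meromorphic continuation
to $\Pi\setminus N$, and it satisfies \eqref{root} there. If
$|\kappa|>\pi$, the right side of \eqref{root} has a simple zero in
$\Pi$. It then has no single-valued square root in a punctured
neighbourhood of that zero. This contradiction proves Theorem 1.2.\epf

\npa We turn to Theorem 1.3. The function $\Phi^J$ is not identically
zero, so by Proposition 2.1(ii) and Hurwitz's theorem it is enough to
treat $J=\emptyset$. Write $\Phi=\sum a_\beta e^{\beta(h)}$, where $\beta$
runs over non-negative integer combinations of simple roots. By (C),
\begin{equation}\label{rec}
 a_0=1,\qquad|\beta|^2a_\beta=\sum_{i\in I}|\al_i|^2a_{\beta-\al_i}.
\end{equation}
Put $z_j=e^{h_j}$. We normalize the scalar product so that
$|\beta|^2=\sum m_j^2$ for $e^{\beta(h)}=\prod z_j^{m_j}$.

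Given $y\in\CZ$, choose an open half-plane $H$, bounded by a line through
$0$, that contains all $e^{\imath y_j}$. In type $B$ we can require
$1\in H$, and in types $C,D$ we take the right half-plane. Call a function
\emph{stable} if it has no zeros in $H^n$. For $c\ge0$ each factor
$1+cq_i$ is stable. Indeed, $q_i$ is one of $z_i/z_{i+1}$, $z_n$, $z_n^2$,
$z_{n-1}z_n$, and it takes no negative values on $H^n$.

We claim that the operator $T_\ep:e^\beta\mapsto e^{-\ep|\beta|^2}e^\beta$
preserves stability of Laurent polynomials. Let $F$ be stable and fix all
variables except $z=z_j$ in $H$. Then $F=Cz^{-M}\prod_a(z-r_a)$, where all
$r_a\notin H$ and $M$ can be taken independent of the fixed variables. For
small $\delta>0$,
$$
 \frac{F+\delta z\,\partial_zF}{\delta zF}
 =\frac{\delta^{-1}-M}{z}+\sum_a\frac1{z-r_a}.
$$
For $z\in H$ all terms on the right lie in the open half-plane
$\{1/z':z'\in H\}$, so the sum is non-zero. The rescaling
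$z\mapsto e^{-\delta}z$ also preserves stability. Hence so does the
operator $z^m\mapsto(1+\delta m)e^{-\delta m}z^m$. Take its $l$-th power
with $l\delta^2=2\ep$, and let $l\to\infty$. By Hurwitz's theorem,
$z^m\mapsto e^{-\ep m^2}z^m$ preserves stability. Applying this to each
variable proves the claim.

For $0<\ep\le1$ define stable polynomials by
$$
 F_0=1,\qquad
 F_{l+1}=T_\ep\Big(F_l\prod_{i\in I}\bigl(1+\ep|\al_i|^2q_i\bigr)\Big).
$$
Their coefficients are non-negative, and they increase with $l$ to the
unique solution of
$$
 a_0^\ep=1,\qquad
 \bigl(e^{\ep|\beta|^2}-1\bigr)a_\beta^\ep
 =\sum_{\emptyset\ne S\subset I}\Big(\prod_{i\in S}\ep|\al_i|^2\Big)\,
 a^\ep_{\beta-\al_S},\qquad\al_S=\sum_{i\in S}\al_i .
$$
As $\ep\to0$ this recursion becomes \eqref{rec}, so
$a_\beta^\ep\to a_\beta$. For $\beta\ne0$ it also gives
$a^\ep_\beta\le C|\beta|^{-2}\max_Sa^\ep_{\beta-\al_S}$, with $C$
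independent of $\ep$. Hence for every $R>1$ the numbers
$R^{\beta(\rho^\vee)}a_\beta^\ep$ are bounded uniformly in $\beta$ and
$\ep$. Both limits are therefore locally uniform in $q$. Since
$\Phi\not\equiv0$, Hurwitz's theorem shows that $\Phi$ is stable. This
proves Theorem 1.3.\epf

\begin{thebibliography}{BCFKvS}
\small

\bibitem[AGS]{AGS} G.~Aarts, P.~Giudice, E.~Seiler, \emph{Localised
distributions and criteria for correctness in complex Langevin
dynamics}, arXiv:1306.3075.

\bibitem[AG]{AG} D.~Akhiezer, S.~Gindikin, \emph{On Stein extensions of
real symmetric spaces}, Math. Ann. 286 (1990).

\bibitem[BCFKvS]{BCFKvS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim,
D.~van Straten, \emph{Conifold transitions and mirror symmetry for
Calabi--Yau complete intersections in Grassmannians}, Nucl. Phys. B 514
(1998).

\bibitem[BO]{BO} F.~Baudoin, N.~O'Connell, \emph{Exponential functionals
of Brownian motion and class-one Whittaker functions}, Ann. Inst. Henri
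Poincar\'e Probab. Stat. 47 (2011).

\bibitem[BK]{BK} A.~Berenstein, D.~Kazhdan, \emph{Lecture notes on
geometric crystals and their combinatorial analogues},
arXiv:math/0610567.

\bibitem[BZ]{BZ} A.~Berenstein, A.~Zelevinsky, \emph{Tensor product
multiplicities, canonical bases and totally positive varieties},
Invent. Math. 143 (2001).

\bibitem[BB]{BB} J.~Borcea, P.~Br\"and\'en, \emph{The Lee--Yang and
P\'olya--Schur programs II}, Comm. Pure Appl. Math. 62 (2009).

\bibitem[Ch]{Ch} R.~Chhaibi, \emph{Whittaker processes and
Landau--Ginzburg potentials for flag manifolds}, arXiv:1504.07321.

\bibitem[C1]{C1} C.~H.~Chow, \emph{The $D_\hbar$-module mirror conjecture
for flag varieties}, preprint, 2023.

\bibitem[C2]{C2} C.~H.~Chow, \emph{Gamma conjecture I for flag
varieties}, arXiv:2501.13221.

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin,
\emph{On a Gauss--Givental representation of quantum Toda chain wave
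function}, Int. Math. Res. Not. (2006).

\bibitem[GLO]{GLO} A.~Gerasimov, D.~Lebedev, S.~Oblezin, \emph{Parabolic
Whittaker functions and topological field theories I}, Commun. Number
Theory Phys. 5 (2011).

\bibitem[GiK]{GiK} S.~Gindikin, B.~Kr\"otz, \emph{Invariant Stein domains
in Stein symmetric spaces and a nonlinear complex convexity theorem},
Int. Math. Res. Not. (2002).

\bibitem[Giv]{Giv} A.~Givental, \emph{Stationary phase integrals, quantum
Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math.
Soc. Transl. Ser. 2, 180 (1997).

\bibitem[GK]{GK} A.~Givental, B.~Kim, \emph{Quantum cohomology of flag
manifolds and Toda lattices}, Comm. Math. Phys. 168 (1995).

\bibitem[Kim]{Kim} B.~Kim, \emph{Quantum cohomology of flag manifolds
$G/B$ and quantum Toda lattices}, Ann. of Math. 149 (1999).

\bibitem[L]{L} T.~Lam, \emph{Whittaker functions, geometric crystals, and
quantum Schubert calculus}, arXiv:1308.5451.

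\bibitem[LT]{LT} T.~Lam, N.~Templier, \emph{The mirror conjecture for
minuscule flag varieties}, Duke Math. J. 173 (2024).

\bibitem[LY]{LY} T.~D.~Lee, C.~N.~Yang, \emph{Statistical theory of
equations of state and phase transitions II}, Phys. Rev. 87 (1952).

\bibitem[LS]{LS} E.~Lieb, A.~Sokal, \emph{A general Lee--Yang theorem for
one-component and multicomponent ferromagnets}, Comm. Math. Phys. 80
(1981).

\bibitem[MR]{MR} B.~Marsh, K.~Rietsch, \emph{The B-model connection and
mirror symmetry for Grassmannians}, Adv. Math. 366 (2020).

\bibitem[O]{O} S.~Oblezin, \emph{On parabolic Whittaker functions II},
arXiv preprint, 2011.

\bibitem[P]{P} G.~Parisi, \emph{On complex probabilities}, Phys. Lett. B
131 (1983).

\bibitem[R1]{R1} K.~Rietsch, \emph{A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem[R2]{R2} K.~Rietsch, \emph{A mirror symmetric solution to the
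quantum Toda lattice}, arXiv:0705.3202.

\bibitem[SF]{SF} M.~Suzuki, M.~Fisher, \emph{Zeros of the partition
function for the Heisenberg, ferroelectric, and general Ising models},
J. Math. Phys. 12 (1971).

\bibitem[Wa]{Wa} G.~N.~Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
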